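# Karoubi's periodicity theorem via generating forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the fundamental theorem $V\simeq\Omega U$ of hermitian K-theory for arbitrary rings. It uses linear algebra, standard homotopy theory and the group completion theorem. We show that Karoubi's 2008 formulation for "enlarged" forms needs one correction, and we prove the corrected statement for all rings, both signs and all degrees.

## 1. Introduction

### 1.1 The statement

Let $A$ be a ring with involution and let $\varepsilon=\pm1$. Karoubi [K3] considers the nonconnective hermitian K-theory spectra of even hermitian forms ("max"), quadratic forms ("min") and enlarged quadratic forms ("él", recalled in §7). His main theorem [K3, Théorème 5.2] asserts that

$$\operatorname{fib}\big({}_\varepsilon KQ^{\text{él}}(A)\to K(A)\big)\ \simeq\ \Omega\operatorname{fib}\big(K(A)\to{}_{-\varepsilon}KQ^{\text{él}}(A)\big).\tag{$*$}$$

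**As printed, $(*)$ is false.** A counterexample is $A=\mathbb Z\times\mathbb Z$ with the exchange involution (Proposition 7.2).

The repair is small. Put $A[e]=A\oplus Ae$, with $e$ central, $e^2=0$ and $\bar e=-e$. The enlarged theory of $A\times A^{op}$ is $K(A[e])$, and Karoubi defines both maps in $(*)$ as composites through this spectrum [K3, 1.9–1.10]. One must keep $K(A[e])$ in place of $K(A)$. Alternatively, one can keep $K(A)$ and drop the enlargement. We prove both statements.

**Theorem A.** *For every ring with involution $A$ and $\varepsilon=\pm1$ there are natural equivalences of nonconnective spectra*

1. $\operatorname{fib}\big({}_\varepsilon KQ^{\text{él}}(A)\to K(A[e])\big)\simeq\Omega\operatorname{fib}\big(K(A[e])\to{}_{-\varepsilon}KQ^{\text{él}}(A)\big)$,
2. $\operatorname{fib}\big({}_\varepsilon KQ^{\max}(A)\to K(A)\big)\simeq\Omega\operatorname{fib}\big(K(A)\to{}_{-\varepsilon}KQ^{\min}(A)\big)$.

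Both follow from one theorem. Fix a ring with involution $R$, a central element $\lambda$ with $\lambda\bar\lambda=1$, and an additive subgroup $\Lambda$ with

$$\{a+\lambda\bar a\}\subset\Lambda\subset\{a: a=\lambda\bar a\},\qquad \bar r\Lambda r\subset\Lambda\quad(r\in R).$$

"Module" means finitely generated projective right $R$-module. Let $\operatorname{Ses}(E)$ be the group of sesquilinear forms on $E$, and put $b^\dagger(x,y)=\lambda\overline{b(y,x)}$.

- A *hermitian form* is a form $h=h^\dagger$ with $h(x,x)\in\Lambda$ for all $x$. These form a group $\Lambda(E)$, which contains every $b+b^\dagger$.
- A *quadratic space* is a module $N$ with a class $\kappa\in\operatorname{Ses}(N)/\Lambda(N)$ such that $\omega=\kappa-\kappa^\dagger$ is nondegenerate.

Let $\mathcal P,\mathcal S,\mathcal Q$ be the groupoids of modules, nondegenerate hermitian modules and quadratic spaces. Write $\mathbf K$ for group completion, regarded as a connective spectrum. Let $F:\mathcal S\to\mathcal P$ be the forgetful functor and $H:\mathcal P\to\mathcal Q$ the hyperbolic functor.

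**Theorem B.** *There is a natural map*
$$\operatorname{fib}\big(\mathbf K\mathcal S\xrightarrow{F}\mathbf K\mathcal P\big)\longrightarrow\Omega\operatorname{fib}\big(\mathbf K\mathcal P\xrightarrow{H}\mathbf K\mathcal Q\big)$$
*which is an isomorphism on $\pi_n$ for all $n\ge0$.*

### 1.2 Previous results and what is new

Karoubi [K1, K2] proved the fundamental theorem when $1=a+\bar a$ for a central $a$, using cup products with explicit periodicity elements. The argument in [K3] adds a product due to Clauwens. Schlichting [S1] gave a proof through dg categories when $2$ is invertible.

For arbitrary rings, Theorem B was conjectured by Karoubi and Giffen. It was proved by Calmès, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle [C+, I–II], together with the comparison theorem of Hebestreit and Steimle [HS]. That proof uses derived Poincaré structures, additivity for cobordism categories and parametrised algebraic surgery. Schlichting and Marlowe–Schlichting [S2] give another route to the comparison and the Bott sequence, through form categories of chain complexes. The nonconnective theory is developed in [C+, IV].

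The main novelty here is the proof of Theorem B in §§2–6. It works with projective modules throughout. It needs no chain complexes, products or periodicity elements, and it quotes no additivity, localisation, comparison or "$Q=+$" theorem. The counterexample to $(*)$ also appears to be new. So does the identification, for every $A$, of enlarged forms with ordinary hermitian forms over $A[e]$ (Proposition 7.1). Karoubi observed a version of this when $1=a+\bar a$ [K3, 1.8].

Several ideas are borrowed.

- Generating functions and their stable uniqueness come from symplectic topology. Their relation to real Bott periodicity goes back to Giroux and Latour; see [ACGK]. Barge and Lannes [BL] approach algebraic Bott periodicity through Lagrangians and Maslov indices.
- Section 3 combines Scorichenko's cross-effect argument (see [Dj]) with a cancellation argument of Quillen [Q].
- The two simplicial directions in §6 are modelled on the hermitian $Q$-construction and on the cobordism categories of [C+, HS].

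The plan is as follows. We make the Lagrangians of a quadratic space into a space $\mathcal L(N)$. Generating forms show that each of its components has the homology of the bar construction of $\mathcal S$. We then let $N$ vary by isotropic reduction. Realising the resulting bisimplicial groupoid in the two possible orders gives the theorem.

### 1.3 Standard tools

We identify groupoids with their classifying spaces, and symmetric monoidal groupoids with $E_\infty$-spaces. All fibres are homotopy fibres. Simplicial identities involving subquotients hold up to the canonical isomorphisms. Homology has coefficients in an arbitrary field $k$, and a homology equivalence is one for all $k$. For an action of $B$ on $Y$, write $Y_{hB}=|B^\bullet\times Y|$. Recall that $B_{hB}\simeq *$.

**(G1)** $\mathbf K$ commutes with finite products and realisations. Hence $\mathbf K(Y_{hB})=\operatorname{cofib}(\mathbf KB\to\mathbf KY)$ for an $E_\infty$-map $B\to Y$. If $Y$ is connected, then $Y\simeq\Omega^\infty\mathbf KY$ [Se].

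**(G2)** $H_*(\Omega^\infty\mathbf KY)=H_*(Y)[\pi_0Y^{-1}]$, so $\mathbf K$ inverts homology equivalences. Suppose $Y$ is a groupoid in which every object is a summand of a power of $x$. Then $G=\operatorname{colim}\operatorname{Aut}(x^n)$ has perfect commutator subgroup, and the base component of $\Omega^\infty\mathbf KY$ is $BG^+$ [MS, RW].

We also use two general facts. Realisation commutes with taking fibres over a constant base. The classifying space of a category is the realisation of its simplicial groupoid of chains of morphisms.

## 2. Linear algebra

Let $P^*$ be the module of antilinear functionals on $P$, and write $\langle x,\xi\rangle=\xi(x)$. We identify a form $b$ with the map $y\mapsto b(-,y)$. The hyperbolic space $H(P)$ is $P\oplus P^*$ with
$$\kappa((x,\xi),(y,\eta))=\langle x,\eta\rangle .$$
The same module with the hermitian form $\kappa+\kappa^\dagger$ is denoted $H^+(P)$. The map $(x,\xi)\mapsto(\xi,-\lambda x)$ is an isometry $H(P)\cong H(P^*)$ exchanging the two summands.

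A direct summand $J$ of a quadratic space $N$ is *isotropic* if $\kappa|_J=0$. It is a *Lagrangian* if moreover $J^\perp=J$. The *reduction* of $N$ by $J$ is the quadratic space $N/\!/J=J^\perp/J$.

Choose a section $s:W\to N$ of $N\to N/J^\perp=W$, and identify $J$ with $W^*$ by $\omega$. Subtracting from $s$ a map $W\to W^*=J$ that represents $s^*\kappa$ makes the image of $s$ isotropic. Thus
$$(N,J)\cong(M\oplus H(W),\,W^*),\qquad M=N/\!/J.$$
In particular, a space with a Lagrangian is isometric to some $(H(P),P)$. This applies to the diagonal of $N\oplus\bar N$, where $\bar N=(N,-\kappa)$. The Lagrangians of $H(P)$ complementary to $P^*$ are exactly the graphs $\operatorname{gr}(h)$ with $h\in\Lambda(P)$.

A Lagrangian $L$ is *transverse* to an isotropic $J$, written $L\pitchfork J$, if $\omega:L\to J^*$ is onto. In that case we can take $s(W)\subset L$ above, and we obtain the normal form
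$$(N,L,J)\cong(M\oplus H(W),\ L'\oplus W,\ W^*).\tag{2.1}$$
So $L\cap J^\perp$ maps isomorphically onto a Lagrangian $L/\!/J=L'$ of $N/\!/J$.

Reduction can be done *in stages*. For isotropic $J\subset J'$, the exact sequence $0\to(J'/J)^*\to J'^*\to J^*\to0$ gives
$$L\pitchfork J'\iff L\pitchfork J\ \text{ and }\ L/\!/J\pitchfork J'/J,\tag{2.2}$$
and in that case $L/\!/J'=(L/\!/J)/\!/(J'/J)$.

**Definition.** A *generating form* over $P$ is a surjection of modules $\pi:E\to P$, with kernel $Z$, together with $h\in\Lambda(E)$ such that $h:E\to Z^*$ is onto.

The last condition says that $\operatorname{gr}(h)\pitchfork Z$ in $H(E)$. The generating form *generates* the Lagrangian
$$L=\operatorname{gr}(h)/\!/Z=\{(\pi v,\xi): hv=\pi^*\xi\}\ \subset\ H(E)/\!/Z=H(P).$$
By (2.1), $v$ is determined by $(\pi v,\xi)$. This gives an exact sequence
$$0\to L\xrightarrow{\iota}E\xrightarrow{h}Z^*\to0,\qquad \pi\iota(x,\xi)=x,\quad h(v,\iota(x,\xi))=\langle\pi v,\xi\rangle.\tag{2.3}$$

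Let $\operatorname{Gen}(L)$ be the groupoid of generating forms of $L$ and isometries over $P$. The groupoid $\mathcal S$ acts on it by orthogonal sum, with $\pi=0$ on the added summand.

**Lemma 2.1.** *Let $L\subset H(P\oplus W)$ be a Lagrangian transverse to $W^*$. If $L/\!/W^*\subset H(P)$ has a generating form, so does $L$.*

*Proof.* Having a generating form is invariant under automorphisms of $P\oplus W$: compose $\pi$ with the automorphism. It is also invariant under the shears $(x,\xi)\mapsto(x,\xi+cx)$ with $c\in\Lambda(P\oplus W)$: add $\pi^*c$ to $h$.

Choose a section of the surjection $L\to W$. After an automorphism of $P\oplus W$ fixing $P$ pointwise, it has the form $w\mapsto(w,\sigma_1w+\sigma_2w)$, with $\sigma_1:W\to P^*$ and $\sigma_2:W\to W^*$. Since $L$ is isotropic, $\sigma_2\in\Lambda(W)$. After the shear by $-(\sigma_1+\sigma_1^\dagger+\sigma_2)$ we have $W\subset L$. Neither operation changes $L/\!/W^*$.

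Now $L=(L/\!/W^*)\oplus W$, and $W\subset H(W)$ is generated by $\mathrm{id}_W$ with the zero form. ∎

## 3. Unipotent groups disappear stably

Let $M$ be a module with a sesquilinear form $c$. Let $\operatorname{Heis}(W)$ be the group of automorphisms
$$(m,w,\xi)\mapsto\big(m+uw,\ w,\ \xi+\beta w-c(u-,m)\big)$$
of $M\oplus W\oplus W^*$, where $u\in\operatorname{Hom}(W,M)$ and $\beta\in\operatorname{Ses}(W)$. Its multiplication is
$$(u,\beta)(u',\beta')=(u+u',\ \beta+\beta'-c(u-,u'-)).$$
It is a central extension of $\operatorname{Hom}(W,M)$ by $\operatorname{Ses}(W)$, and it is a contravariant functor of $W$ for *all* linear maps.

We need the following subfunctors. Their equations are obtained by substituting the displayed automorphism into the relevant form.

- **(U1)** Let $M$ be a quadratic space and $c=\omega$. The isometries of $M\oplus H(W)$ inducing the identity on $W^*$ and on $(W^*)^\perp/W^*$ are given by $u^*\kappa+\beta\in\Lambda(W)$. Those which also preserve $L\oplus W$, for a Lagrangian $L\subset M$, are given by $u(W)\subset L$ and $\beta=0$.
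- **(U2)** Let $M$ be a generating form and $c=h$. The automorphisms of $M\oplus H^+(W)$ inducing the identity on $W^*$ and on $(W^*)^\perp/W^*$ are given by $\pi u=0$ and $u^*h+\beta+\beta^\dagger=0$.
- **(U3)** Let $c=0$. The equation $\beta=0$ gives the automorphisms of $M\oplus W$ inducing the identity on $M$ and on the quotient $W$.

Let $U\subset\operatorname{Heis}$ be a subgroup functor, stable under a group $\Gamma$ acting on $(M,c)$. Put
$$G(W)=U(W)\rtimes(\Gamma\times GL(W)).$$
A row vector $t\in\mathbb Z^d$ is a map $W^d\to W$, and it defines a homomorphism
$$\rho_t:G(W)\to G(W^d),\qquad(x,\gamma,g)\mapsto(t^*x,\gamma,g^{\oplus d}).$$
Write $\rho_1$ for $\rho_{(1,0,\dots,0)}$.

**Lemma 3.1.** *If $d>2n$, then $\rho_1$ and $\rho_0$ induce the same map on homology in degrees $\le n$.*

*Proof.* All the $\rho_t$ factor through $G'=U(W^d)\rtimes(\Gamma\times GL(W))$. Killing the $i$-th coordinate of $W^d$ induces an idempotent endomorphism $p_i$ of $G'$, and these commute. We claim that the idempotent $\Pi=\prod_i(1-p_{i*})$ vanishes on $H_{\le n}(G')$.

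The group $U(W^d)$ is a central extension of some $U''\subset\operatorname{Hom}(W^d,M)$ by some $U'\subset\operatorname{Ses}(W^d)$. The $p_i$ split $U'\times U''$ into finitely many summands. On each summand, all but at most two of the $p_i$ are the identity. By the Künneth formula, $H_{\le n}(U'\times U'')$ is spanned by products of classes coming from at most $n$ summands. Since $d>2n$, each such product is fixed by some $p_i$, and so is killed by $\Pi$.

An idempotent that vanishes on the graded pieces of a finite filtration is zero. So the Hochschild–Serre spectral sequences give $\Pi=0$, first on $H_{\le n}(U(W^d))$ and then on $H_{\le n}(G')$. This proves the claim.

Precomposing $\Pi$ with the map defined by $t=(1,\dots,1)$ gives
$$\sum_{t\in\{0,1\}^d}(-1)^{t_1+\dots+t_d}\rho_{t*}=0\quad\text{on }H_{\le n}(G(W)).$$
For $t\ne0$ in this sum, $\rho_t$ is conjugate to $\rho_1$ by the image in $G(W^d)$ of an element of $GL_d(\mathbb Z)$. The sum is therefore $\rho_{0*}-\rho_{1*}$. ∎

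**Lemma 3.2.** *Let $f:\mathcal Y\times\mathcal P\to\mathcal X$ be an essentially surjective symmetric monoidal functor of groupoids, with a symmetric monoidal left inverse $r$. Suppose that for each $y$ there are a functor $U$ as above, with $\Gamma=\operatorname{Aut}(y)$, and identifications $\operatorname{Aut}f(y,W)=G(W)$ under which:*

- *$f$ and $r$ are the inclusion of, and the projection to, $\Gamma\times GL(W)$;*
- *adding the identity of $f(0,W')$ restricts to the map $U(W)\to U(W\oplus W')$ induced by the projection.*

*Then $\mathbf Kf$ is an equivalence.*

*Proof.* Let $j:\mathcal X\to\Omega^\infty\mathbf K\mathcal X$ be the canonical map. On the component $BG(W)$ we have
$$j\rho_1\simeq j+\tau,\qquad j\rho_0\simeq jfr+\tau,$$
where $\tau$ comes from the action of $GL(W)$ on $f(0,W^{d-1})$.

With field coefficients, the effect of a sum of maps on $H_{\le n}$ depends only on the effects of the summands on $H_{\le n}$. So we may add $-\tau$ to both maps. Lemma 3.1 then gives $j_*=(jfr)_*$ on $H_{\le n}$, for every $n$ and on every component. By (G2), $fr$ induces the identity on $H_*(\Omega^\infty\mathbf K\mathcal X)$. Thus $f$ induces a homology equivalence of infinite loop spaces, hence an equivalence. ∎

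We will combine this with a formal observation.

**Lemma 3.3.** *Let $Y_\bullet$ be a simplicial symmetric monoidal groupoid, and let $\eta:\mathcal A\to Y_1$ be symmetric monoidal with $d_0\eta=0$. Suppose that for each $p$ the sum $Y_0\times\mathcal A^p\to Y_p$ of the degeneracy $Y_0\to Y_p$ and the $p$ degeneracies of $\eta$ is a $\mathbf K$-equivalence. Then, naturally,*
$$\operatorname{cofib}(d_1\eta:\mathbf K\mathcal A\to\mathbf KY_0)\simeq\mathbf K|Y_\bullet|.$$

*Proof.* Filter $\mathbf K|Y_\bullet|=|\mathbf KY_\bullet|$ by skeleta. Modulo degenerate elements, $\pi_*\mathbf KY_p$ is $\pi_*\mathbf K\mathcal A$ for $p=1$ and zero for $p\ge2$. So the realisation is its $1$-skeleton, and $\eta$ identifies this with the stated cofibre. ∎

For example, let $\mathrm{Fl}_q$ be the groupoid of flags of summands $0=W_0\subset\dots\subset W_q=W$. A monotone map $\theta:[q']\to[q]$ sends such a flag to $(W_{\theta(i)}/W_{\theta(0)})_i$. By Lemma 3.2 and (U3), adding a last step gives a $\mathbf K$-equivalence $\mathrm{Fl}_{q-1}\times\mathcal P\to\mathrm{Fl}_q$. Lemma 3.3 then gives
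$$\mathbf K|\mathrm{Fl}_\bullet|\simeq\Sigma\mathbf K\mathcal P.\tag{3.1}$$

## 4. Generating forms are stably unique

**Proposition 4.1.** *If $\operatorname{Gen}(L)$ is nonempty, then $\operatorname{Gen}(L)_{h\mathcal S}$ is acyclic.*

*Proof.* Fix $(E',\pi',h')\in\operatorname{Gen}(L)$, with kernel $Z'$. Define $\Phi:\mathcal S\to\operatorname{Gen}(L)$ by $\Phi(S)=S\oplus E'$.

It suffices to show that $\Phi_*$ is bijective on homology after inverting $\pi_0\mathcal S$. Indeed, $\pi_0\mathcal S$ acts as the identity on $k$. So $\Phi$ then induces an isomorphism on the $E^2$-terms $\operatorname{Tor}^{H_*\mathcal S}(k,H_*(-))$ of the bar spectral sequences, and $\mathcal S_{h\mathcal S}\simeq*$.

*Injectivity.* For $E\in\operatorname{Gen}(L)$, give $E\times_PE'$ the form $h-h'$. By (2.3), the diagonal copy of $L$ is a summand contained in the radical. Put
$$\Psi(E)=(E\times_PE')/L.$$
This contains $Z$ and $Z'$, which are orthogonal to each other. By (2.3) the form induces isomorphisms
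$$\Psi(E)/Z=E'/L\cong Z'^*,\qquad\Psi(E)/Z'=E/L\cong Z^*.$$
So the form maps the exact sequence $Z\to\Psi(E)\to\Psi(E)/Z$ to the exact sequence $(\Psi(E)/Z')^*\to\Psi(E)^*\to Z'^*$ by isomorphisms at both ends. It is therefore nondegenerate.

We obtain a functor $\Psi:\operatorname{Gen}(L)\to\mathcal S$ with $\Psi\Phi(S)\cong S\oplus\Psi(E')$, naturally in $S$. Hence $\ker\Phi_*$ is killed by $[\Psi(E')]$.

*Surjectivity.* Fix $E$ and put $\Gamma=\operatorname{Aut}(E)$. In $\Phi\Psi(E)=\Psi(E)\oplus E'$ consider
$$I=\{([0,z],z):z\in Z'\}.$$
Both the form and the projection to $P$ vanish on $I$, and $\Gamma$ fixes $I$ pointwise.

By (2.3), an element $([v,v'],y)$ is orthogonal to $I$ exactly when $y-v'\in\iota'L$. It then has a unique representative with $v'=y$. Thus $I^\perp\cong E\times_PE'$, with the form $h-h'+h'=h$. It follows that $I^\perp/I\cong E$ as generating forms, $\Gamma$-equivariantly.

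The map $\Psi(E)\to I^*$ is onto. So we can choose $s:W\to\Psi(E)$ such that pairing with $s$ identifies $I$ with $W^*$. Let $S\in\mathcal S$ be obtained from $H^+(W)$ by subtracting, on the summand $W$, the form pulled back along $s$. In $\Phi\Psi(E)\oplus S$, the elements $(sw,w)$ and $I$ span a copy of $H^+(W)$ on which the projection to $P$ vanishes. Splitting it off gives
$$\Phi\Psi(E)\oplus S\ \cong\ M\oplus H^+(W),\qquad M=E\oplus S.$$

Let $\Gamma$ act on the left side through $\Phi\Psi$. It fixes $W^*=I$ and acts tautologically on $M=(W^*)^\perp/W^*$. So it acts through a section $\Gamma\to U(W)\rtimes\Gamma\subset G(W)$, with $U$ as in (U2).

Compose this section with $\rho_0$ and $\rho_1$, and let $G(W^d)$ act on $M\oplus H^+(W^d)$. For $\alpha\in H_n(\Gamma)$ and $d>2n$, Lemma 3.1 gives
$$\alpha\cdot[S\oplus H^+(W^d)]=\Phi_*\Psi_*\alpha\cdot[S\oplus H^+(W^{d-1})]$$
in $H_n(\operatorname{Gen}(L))$. The right side lies in the image of $\Phi_*$, and such classes $\alpha$ span $H_*(\operatorname{Gen}(L))$. ∎

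## 5. The space of Lagrangians

For a flag $W_\bullet\in\mathrm{Fl}_q$, let $W_i^\circ\subset W^*$ be the annihilator of $W_i$. For $i\le j$ put $T_{ij}=W_i\oplus W_j^\circ\subset H(W)$. This is isotropic, and $H(W)/\!/T_{ij}=H(W_j/W_i)$. In particular, $T_i=T_{ii}$ is a Lagrangian.

For a quadratic space $N$, define a simplicial groupoid $\mathcal L(N)$ as follows.

- A $q$-simplex is a flag $W_\bullet\in\mathrm{Fl}_q$ with a Lagrangian $L\subset N\oplus H(W)$ transverse to $T_0,\dots,T_q$.
- Morphisms are isomorphisms of flags preserving $L$.
- A monotone map $\theta:[q']\to[q]$ acts on the flag as before, and replaces $L$ by $L/\!/T_{\theta(0)\theta(q')}$.

This is well defined by (2.2). The vertices of $\mathcal L(N)$ are the Lagrangians of $N$, and the vertices of a simplex are the $L/\!/T_i$. An edge $(W,L)$ joins $L/\!/W^*$ to $L/\!/W$. The isometry $H(W)\cong H(W^*)$ turns it into an edge in the opposite direction.

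For isotropic $J\subset N$, let $\mathcal L(N,J)\subset\mathcal L(N)$ consist of the simplices all of whose vertices are transverse to $J$. By (2.2), reduction gives a simplicial map $\mathcal L(N,J)\to\mathcal L(N/\!/J)$. Direct sum gives maps
$$\mathcal L(N,J)\times\mathcal L(N',J')\to\mathcal L(N\oplus N',J\oplus J').$$

For $N=0$, a simplex is a flag together with $L=\operatorname{gr}(h)$, where $h$ is nondegenerate on every $W_i$. Taking orthogonal complements gives $\mathcal L(0)_q\simeq\mathcal S^q$. Put $B=|\mathcal L(0)|$. By Lemma 3.3,
$$\big(\mathbf KB\to\mathbf K|\mathrm{Fl}_\bullet|\big)\ \simeq\ \big(\Sigma F:\Sigma\mathbf K\mathcal S\to\Sigma\mathbf K\mathcal P\big).\tag{5.1}$$

**Proposition 5.1.** *Let $J\subset N$ be isotropic.*

1. *For any vertex $P$ of $\mathcal L(N,J)$, direct sum with $P$ is a homology equivalence from $B$ to the component of $P$ in $|\mathcal L(N,J)|$.*
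2. *The map $\pi_0|\mathcal L(N,J)|\to\pi_0|\mathcal L(N/\!/J)|$ is bijective.*

*Proof.* (1) Identify $(N,P)$ with $(H(P),P)$. Let $\mathcal D$ be the category of generating forms over $P$ whose Lagrangians are transverse to $J$. Its morphisms are the split injections over $P$ that preserve the forms.

*The category $\mathcal D$ is contractible.* For $E\in\mathcal D$ put
$$E^+=E\oplus H^+(P),\qquad\pi^+(v,y,\xi)=\pi v+y.$$
The kernel of $\pi^+$ is $\{(v,-\pi v,\xi)\}\cong E\oplus P^*$. The map from $E^+$ to the dual of this kernel is $(v,y,\xi)\mapsto(hv-\pi^*\xi,\lambda y)$. It is onto, because $hE+\pi^*P^*=E^*$.

The equation $h^+(v,y,\xi)=(\pi^+)^*\zeta$ says that $y=0$, $\xi=\zeta$ and $hv=\pi^*\zeta$. So $E^+$ generates the same Lagrangian as $E$. The natural inclusions $E\to E^+\leftarrow P$, where $P$ carries the zero form, contract $\mathcal D$.

*A map $\mathcal D_\bullet\to\mathcal L(N,J)$.* Let $\mathcal D_q$ be the groupoid of chains $E_0\subset\dots\subset E_q=E$ in $\mathcal D$, and let $Z_i=\ker(E_i\to P)$. Put $W_i=E_i/E_0$. Then $E\to P\oplus W$ is a generating form with kernel $Z_0$. Let $L\subset H(P)\oplus H(W)$ be its Lagrangian.

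For $i\le j$, reduction in stages gives
$$L/\!/T_{ij}=\operatorname{gr}(h)/\!/(Z_i\oplus E_j^\circ)=\operatorname{gr}(h|_{E_j})/\!/Z_i,\tag{5.2}$$
and each of these reductions is transverse if and only if the others are. So $(W_\bullet,L)$ is a simplex whose $i$-th vertex is generated by $E_i$, and the construction is simplicial.

Conversely, take a simplex $(W_\bullet,L)$ of $\mathcal L(N,J)$ and $E\in\operatorname{Gen}(L)$. By (5.2), the preimages $E_i$ of $P\oplus W_i$ form a chain in $\mathcal D$. Thus the fibre of $\mathcal D_q\to\mathcal L(N,J)_q$ over $(W_\bullet,L)$ is $\operatorname{Gen}(L)$.

*The image is the component of $P$.* The image consists of the simplices that have a generating form. It is connected and contains $P$. If the initial vertex of a simplex lies in the image, so does the simplex, by Lemma 2.1. Since edges can be reversed, the image is a whole component $\mathcal L_P$.

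By Proposition 4.1, the maps $(\mathcal D_q)_{h\mathcal S}\to(\mathcal L_P)_q$ have acyclic fibres. So $|\mathcal D|_{h\mathcal S}\to|\mathcal L_P|$ is a homology equivalence. The same holds for the category $\mathcal D^0$ belonging to $N=0$. Direct sum with $P$ gives a commutative square
$$\begin{array}{ccc}|\mathcal D^0|_{h\mathcal S}&\longrightarrow&|\mathcal D|_{h\mathcal S}\\ \downarrow&&\downarrow\\ B&\longrightarrow&|\mathcal L_P|.\end{array}$$
The top map is an equivalence, because both categories are contractible. This proves (1).

(2) Surjectivity follows from $(N,J)\cong(M\oplus H(W),W^*)$. For injectivity, let $L_1,L_2\pitchfork J$ have reductions in the same component. By (2.1) we may assume
$$(N,L_1,J)=(H(P\oplus W),\,P\oplus W,\,W^*).$$
By the description of components just obtained, $L_2/\!/J$ has a generating form. By Lemma 2.1 so does $L_2$. Hence $L_2$ lies in the component of $L_1$ in $\mathcal L(N,J)$. ∎

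## 6. Proof of Theorem B

Let $X_{p,q}$ be the groupoid of the following data:

- a quadratic space $N$;
- isotropic summands $0=J_0\subset\dots\subset J_p\subset N$;
- a $q$-simplex of $\mathcal L(N,J_p)$.

A monotone map $\theta:[p']\to[p]$ keeps the $J_{\theta(i)}$ and reduces everything by $J_{\theta(0)}$. This makes $X$ a bisimplicial symmetric monoidal groupoid.

Define $Y_p$ in the same way, with a component of $|\mathcal L(N,J_p)|$ in place of a simplex. We have maps
$$\mathrm{Fl}_q\longleftarrow X_{p,q}\longrightarrow Y_p .$$
Let $\tilde H:\mathcal P\to Y_0$ send $W$ to $H(W)$ with the component of the Lagrangian $W$.

**Step 1: $\mathbf K|Y_\bullet|\simeq\operatorname{cofib}(\mathbf K\tilde H)$, and $|X_{\bullet,0}|$ is contractible.**

For $p\ge1$ consider the functor $X_{p-1,0}\times\mathcal P\to X_{p,0}$ given by
$$\big((M,J_\bullet,L),W\big)\mapsto\big(M\oplus H(W),\ \ 0\subset W^*\subset J_1\oplus W^*\subset\cdots,\ \ L\oplus W\big).$$
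It is essentially surjective by (2.1). It has the left inverse $(d_0,J_1^*)$. The kernel of this left inverse on automorphism groups is the second group in (U1). So the functor is a $\mathbf K$-equivalence by Lemma 3.2.

The same argument applies to $Y_{p-1}\times\mathcal P\to Y_p$, with the first group in (U1). That group acts trivially on $N/\!/J_p$, so it preserves the chosen component by Proposition 5.1(2).

By induction, Lemma 3.3 applies to both simplicial groupoids, with $\eta(W)=(H(W),\,0\subset W^*,\,W)$. For $Y_\bullet$ this is the first claim.

For $X_{\bullet,0}$ we get the cofibre of the map induced by $W\mapsto(H(W),W)$. Up to the duality of $\mathcal P$, this functor is $W\mapsto(H(W),W^*)$. It is a $\mathbf K$-equivalence $\mathcal P\to X_{0,0}$, by Lemma 3.2 and (U1) with $M=0$. Hence $\mathbf K|X_{\bullet,0}|\simeq0$. The edges $\eta(W)$ show that $|X_{\bullet,0}|$ is connected, so it is contractible by (G1).

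**Step 2: $|X|\to|\mathrm{Fl}_\bullet|$ is an equivalence.**

Fix $q$ and a flag $W_\bullet$, and put $V=H(W)$. The fibre of $|X_{\bullet,q}|\to\mathrm{Fl}_q$ is the classifying space of the following category $\mathcal C(W_\bullet)$.

- Objects are pairs $(N,L)$, where $L\subset N\oplus V$ is a Lagrangian transverse to all the $T_i$.
- A morphism $(N,L)\to(N',L')$ is an isotropic $J\subset N$ with $L\pitchfork J$, together with an isometry $N/\!/J\cong N'$ carrying $L/\!/J$ to $L'$.

For $q=0$ we call this category $\mathcal C$. It is contractible by Step 1.

Let $\Delta\subset\bar V\oplus V$ be the diagonal. It is transverse to every isotropic summand of either factor. So there are functors
$$\mathcal C(W_\bullet)\to\mathcal C,\quad(N,L)\mapsto(N\oplus V,L),$$
$$\mathcal C\to\mathcal C(W_\bullet),\quad(M,L)\mapsto(M\oplus\bar V,L\oplus\Delta).$$
Their composite sends $(N,L)$ to $(N\oplus V\oplus\bar V,\ L\oplus\Delta)$.

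The diagonal $D\subset V\oplus\bar V$ is transverse to $L\oplus\Delta$, and
$$(L\oplus\Delta)\cap D^\perp=\{(n,v,v,v):(n,v)\in L\}.$$
So reduction by $D$ is a morphism back to $(N,L)$. It is natural: for a morphism $J$, both paths around the naturality square are reduction by $J\oplus D$.

Thus the identity of $\mathcal C(W_\bullet)$ factors up to homotopy through $\mathcal C$. Hence $\mathcal C(W_\bullet)$ is contractible, and realising in $q$ proves the claim.

**Step 3: $\mathbf KB\to\mathbf K|X|\to\mathbf K|Y_\bullet|$ is a cofibre sequence.**

The fibres of $|X_{p,\bullet}|\to Y_p$ are the components of the spaces $|\mathcal L(N,J_p)|$. The fibre over $0$ is $B$, which acts on every fibre by direct sum. By Proposition 5.1(1), each fibre receives a $B$-equivariant homology equivalence from $B$.

Therefore $|X_{p,\bullet}|_{hB}\to Y_p$ has acyclic fibres, and is a $\mathbf K$-equivalence by (G2). By (G1), $\mathbf KB\to\mathbf K|X_{p,\bullet}|\to\mathbf KY_p$ is a cofibre sequence. Now realise in $p$.

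Steps 1–3 and (5.1) together give a cofibre sequence
$$\Sigma\mathbf K\mathcal S\xrightarrow{\Sigma F}\Sigma\mathbf K\mathcal P\longrightarrow\operatorname{cofib}\big(\mathbf K\mathcal P\xrightarrow{\tilde H}\mathbf KY_0\big).\tag{6.1}$$

**Step 4: $\mathbf KY_0\to\mathbf K\mathcal Q$ is injective on $\pi_1$ and bijective on $\pi_n$ for $n\ge2$.**

In both groupoids, every object is a summand of a power of the hyperbolic plane. Let $O_n=\operatorname{Aut}H(R^n)$, and let $G_n\subset O_n$ be the stabiliser of the component of $R^n$. Let $G\subset O$ be their colimits. By (G2) the map on base components is $BG^+\to BO^+$, so it suffices to show that $[G,G]=[O,O]$. Since $[O,O]$ is perfect, it is enough to prove $[O,O]\subset G$.

Complementary Lagrangians lie in the same component, because $P^*\subset H(P)$ is generated by $H^+(P)\to P$. Take $P=R^n$ and $N=H(P)$. In $N\oplus\bar N$, the diagonal is complementary to $P\oplus P^*$, which lies in the component of $P\oplus P$. For $g\in O_n$, the isometry $g\oplus g$ preserves the diagonal, and hence this component.

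Since $(\bar N,P)\cong(N,P)$, we may identify $N\oplus\bar N\oplus\bar N$ with $H(R^{3n})$. For $g,g'\in O_n$ we get
$$[g,g']\oplus1\oplus1=[\,g\oplus g\oplus1,\ g'\oplus1\oplus g'\,]\in G_{3n}.$$
This proves Step 4.

Finally, (6.1) gives a map
$$\Sigma^2\operatorname{fib}(\mathbf KF)\simeq\operatorname{cofib}(\mathbf K\tilde H)\longrightarrow\operatorname{cofib}(\mathbf KH)\simeq\Sigma\operatorname{fib}(\mathbf KH).$$
By Step 4 and the five lemma, it is bijective on $\pi_n$ for $n\ge2$. Desuspending twice gives the map of Theorem B.

All the groupoids and functors defining this map commute with extension of scalars, also along non-unital homomorphisms, because all the exact sequences involved split. So the map is natural. ∎

## 7. Karoubi's enlarged forms

For a sesquilinear form over $A$, write $T\phi(x,y)=\varepsilon\overline{\phi(y,x)}$. The groupoid ${}_\varepsilon\mathcal Q^{\text{él}}(A)$ of [K3, 1.6] is defined as follows.

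- Objects are pairs $(E,\phi_0)$ such that $\phi=\phi_0+T\phi_0$ is nondegenerate.
- A morphism $(E,\phi_0)\to(E',\psi_0)$ is a pair $(f,\gamma)$, where $f$ is an isomorphism and $f^*\psi_0=\phi_0+\gamma-T\gamma$.
- Composition is $(f,\gamma)(g,\zeta)=(fg,\ \zeta+g^*\gamma)$.

**Proposition 7.1.** *Let $R=A[e]$ and $\lambda=\varepsilon(1+e)$. Then there is only one possible $\Lambda$, and there are natural symmetric monoidal equivalences*
$${}_\varepsilon\mathcal Q^{\text{él}}(A)\simeq\mathcal S,\qquad{}_{-\varepsilon}\mathcal Q^{\text{él}}(A)\simeq\mathcal Q.$$

*Proof.* We have $\lambda\bar\lambda=(1+e)(1-e)=1$. Since $e$ is nilpotent, every module over $R$ is isomorphic to some $E[e]=E\otimes_AR$.

A form on $E[e]$ can be written $a+eb$, with $a$ and $b$ forms on $E$. Then
$$(a+eb)^\dagger=Ta+e(Ta-Tb).$$
So the forms fixed by $\dagger$ are exactly
$$h_{\phi_0}=(\phi_0+T\phi_0)+e\phi_0=T\phi_0+(T\phi_0)^\dagger,$$
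with $\phi_0$ arbitrary. In particular, the lower and upper bounds for $\Lambda$ coincide. The form $h_{\phi_0}$ is nondegenerate if and only if $\phi$ is.

Every isomorphism $E[e]\to E'[e]$ can be written uniquely as $f(1-e\phi^{-1}\gamma)$. If it is an isometry from $h_{\phi_0}$ to $h_{\psi_0}$, then $f^*\psi=\phi$. Given $f^*\psi=\phi$, it pulls $h_{\psi_0}$ back to
$$\phi+e\,(f^*\psi_0-\gamma+T\gamma).$$
The equation $f^*\psi_0=\phi_0+\gamma-T\gamma$ itself implies $f^*\psi=\phi$. So the isomorphism is an isometry exactly when $(f,\gamma)$ is an enlarged morphism.

For a morphism $(g,\zeta)$ into $(E,\phi_0)$, put $\chi=g^*\phi$. Then
$$f(1-e\phi^{-1}\gamma)\,g(1-e\chi^{-1}\zeta)=fg\big(1-e\chi^{-1}(\zeta+g^*\gamma)\big).$$
So the composition laws agree, which proves the first equivalence.

Now apply the same computation to $-\varepsilon$. It shows that every form with $\omega^\dagger=-\omega$ equals $\kappa-\kappa^\dagger$ for some $\kappa$. This $\kappa$ is unique modulo forms fixed by $\dagger$, that is, modulo $\Lambda(N)$. So $\mathcal Q$ is the groupoid of nondegenerate hermitian modules for $-\lambda$, which is equivalent to ${}_{-\varepsilon}\mathcal Q^{\text{él}}(A)$. ∎

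Under these equivalences, $F$ and $H$ give the maps in Theorem A(1). Karoubi's forgetful functor is $F$ followed by reduction modulo $e$. His hyperbolic object on $E$ corresponds to a space with complementary Lagrangians $E[e]$ and $E^*[e]$, which is $H(E[e])$.

**Proof of Theorem A.** For (1), take the data of Proposition 7.1.

For (2), take $R=A$, $\lambda=\varepsilon$ and $\Lambda=\{a+\varepsilon\bar a\}$. Then $\Lambda(E)=\{b+b^\dagger\}$. For free $E$ this follows by taking $b$ triangular, and it passes to summands. So $\mathcal S={}_\varepsilon\mathcal Q^{\max}(A)$ and $\mathcal Q={}_{-\varepsilon}\mathcal Q^{\min}(A)$.

In both cases, Theorem B gives a map $\mathbf V(A)\to\Omega\mathbf U(A)$ between the fibres formed from connective spectra. It is natural in $A$ and bijective on $\pi_n$ for $n\ge0$.

Recall the definition of the nonconnective spectra ([K1]; [K3, §3]). Let $CA$ and $SA$ be the cone and suspension of $A$. Each of the connective theories $\mathbf E$ vanishes on $CA$, by the Eilenberg swindle. So $A\to CA\to SA$ gives a natural map $\mathbf E(A)\to\Omega\mathbf E(SA)$. The nonconnective theory is $\operatorname{colim}_m\Omega^m\mathbf E(S^mA)$.

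This colimit commutes with fibres, and $(SA)[e]=S(A[e])$. The map
$$\Omega^m\mathbf V(S^mA)\to\Omega^{m+1}\mathbf U(S^mA)$$
is bijective on $\pi_n$ for $n\ge-m$. The colimit of these maps is the required equivalence. ∎

**Proposition 7.2.** *The statement $(*)$ fails for $A=\mathbb Z\times\mathbb Z$ with the exchange involution.*

*Proof.* The involution of $A[e]=\mathbb Z[e]\times\mathbb Z[e]$ exchanges the factors. So a nondegenerate hermitian module is determined by its first component. For either sign, Proposition 7.1 gives
$$KQ^{\text{él}}(A)\simeq K(\mathbb Z[e])\simeq K(\mathbb Z)\oplus\tilde K,$$
where $\tilde K$ is the relative term. With $D$ denoting duality, the two maps in $(*)$ are
$$K(\mathbb Z[e])\to K(\mathbb Z)\xrightarrow{x\mapsto(x,Dx)}K(\mathbb Z)^2,\qquad K(\mathbb Z)^2\xrightarrow{(x,y)\mapsto x+Dy}K(\mathbb Z)\to K(\mathbb Z[e]).$$
So the left and right sides of $(*)$ are
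$$\Omega K(\mathbb Z)\oplus\tilde K\qquad\text{and}\qquad\Omega K(\mathbb Z)\oplus\Omega^2\tilde K.$$

By nil-invariance, $\pi_n\tilde K=0$ for $n\le0$. The determinant shows that $\pi_1\tilde K$ contains $1+e\mathbb Z\cong\mathbb Z$. Hence $\pi_{-1}$ has rank $1$ on the left and rank at least $2$ on the right. ∎

The failure is not confined to negative degrees. Since $\pi_2\tilde K=\mathbb Z/2$ [vdK], the groups $\pi_0$ of the two sides have orders $2$ and $4$. In particular, the identification of the two sides for $A=B\times B^{op}$ in [K3, 5.3] does not hold.
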